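\documentclass{article}
\usepackage{fullpage}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{algorithm}
\usepackage{algorithmic}
\usepackage[colorlinks=true, allcolors=blue]{hyperref}

\newcommand{\EX}{\mathbb{E}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\title{A Greedy Algorithm for Budgeted Sequential Contracts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A principal hires workers one at a time and pays each according to the outcome of the work. She may never promise more than what is left of her budget. Feldman, Gkatzelis, Rosner and Talgam-Cohen showed how to obtain, in polynomial time, a $\frac{1}{16(1+\epsilon)}$ fraction of the optimal adaptive value when the number of actions is constant, and a $\frac{1}{16}$ fraction when the number of outcomes is constant. Their proof solves an exponentially large linear program by approximate separation over its dual, and then rounds the solution at random.

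We give a simpler proof, with no relaxation to solve and nothing to round. A single greedy pass builds a list of contracts, and two short charging arguments show that the list earns $\frac{1}{12}$ of the optimum. The algorithm is deterministic and treats both cases at once. A variant achieves $\frac{1}{3+\epsilon}$.
\end{abstract}

\section{Introduction}
\label{sec:intro}

A requester on a crowdsourcing platform can judge the work she receives, but she does not see the effort behind it. To encourage effort she ties pay to results, and so she learns what a worker costs only once the work is done. If her budget is fixed, it makes sense to hire in sequence: a bonus that one worker fails to earn can be promised to the next.

Feldman, Gkatzelis, Rosner and Talgam-Cohen \cite{FGRT26} recently introduced a model of this problem. Their main theorem approximates the optimal adaptive policy within $\frac{1}{16(1+\epsilon)}$ for a constant number of actions, and within $\frac{1}{16}$ for a constant number of outcomes \cite[Theorem~3.1]{FGRT26}. They also show that unrestricted instances admit no constant factor unless $P=NP$.

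The difficulty is that the harm done by a payment depends on what comes after it. Even a tiny payment rules out a later contract that promises the whole budget. This suggests planning backwards. Once the later contracts are known, we can put a price on each possible payment, and add an earlier contract only if its value justifies its expected price. We show that this idea is enough to prove the theorem.

\subsection{Our Contributions}
\label{sec:contributions}

We prove the following statement, which implies both parts of the theorem of \cite{FGRT26}.

\vspace{0.1in}
\noindent\textbf{Theorem} (see Theorem~\ref{thm:main}).
If the number of actions or the number of outcomes is constant, a deterministic polynomial-time algorithm finds a policy that earns at least $\frac{1}{12}$ of the optimal adaptive value.
\vspace{0.1in}

As in \cite{FGRT26}, the policy is a fixed list with at most one contract per agent, and its only adaptive step is to skip a contract.

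The proof in \cite{FGRT26}, which is the only earlier one we know of, embeds the optimal policy in a linear program with exponentially many variables. It runs the ellipsoid method on the dual with an approximate separation oracle, recovers a small primal program by binary search, and samples from its solution. We replace all of these steps by one loop. The loop assigns weights to the contracts it keeps, and their total $W$ is compared directly with the two policies:
\[
ALG\;\geq\; W\;\geq\;\tfrac{1}{12}\,OPT.
\]
Each inequality comes from exchanging the order of two sums and checking a bound that holds in every realization.

Both proofs need a subroutine that finds a cheap contract for one agent under a concave price. Ours minimizes polynomially many linear functions over one fixed polytope and keeps the best vertex. It needs no grid of payments, no final step to turn its answer back into a vertex, and no distinction between few actions and few outcomes.

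If a skipped agent may be offered a different contract later, the same argument gives a better ratio.

\vspace{0.1in}
\noindent\textbf{Theorem} (see Theorem~\ref{thm:three}).
Under the same assumption, the ratio $\frac{1}{3+\epsilon}$ is achievable in deterministic polynomial time for every fixed $\epsilon>0$.

\subsection{Related Work}
\label{sec:related}

\emph{Budgeted Sequential Contracts.}
Besides the model, we take several ingredients from \cite{FGRT26}. These are the geometric scale of deadlines and its lower cutoff, the use of vertices of the contract polytope (their \emph{rigid} contracts), and the bound on a policy's truncated payments. The problem in Lemma~\ref{lem:pricing} is essentially their separation problem, and our solution streamlines theirs, which also guesses the most significant outcomes and uses a chord for the rest. We prove everything we use, apart from textbook facts on linear programming \cite{Schrijver86}.

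\emph{Knapsack Problems.}
Dean, Goemans and Vondr\'ak \cite{DGV08} used truncated sizes to bound adaptive policies for stochastic knapsack. Gupta, Krishnaswamy, Molinaro and Ravi \cite{GKMR11} handled correlated sizes and rewards by truncating at every time scale and rounding a time-indexed linear program. Ma \cite{Ma18} improved their ratio to $\frac12-\epsilon$ for sizes given in unary. In these works the size distributions are part of the input, whereas here the principal chooses them through the contracts. Guessing a few large items to pay for the fractional coordinates of a vertex is a classical method for multidimensional knapsack \cite{FC84}.

\emph{Local Ratio.}
Our loop adapts the local-ratio and two-phase algorithms for deterministic interval scheduling of Bar-Noy et al.\ \cite{BBFNS01} and Berman and DasGupta \cite{BD00}. These subtract from a job's value the weights of the conflicting jobs already on a stack, push the job if something remains, and then unwind the stack. We measure a conflict by an expected truncated payment, which lets the method compete with an adaptive benchmark. The rule of replacing an earlier choice only when the weight grows by a constant factor comes from streaming matching \cite{FKMSZ05}.

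\section{Model and Preliminaries}
\label{sec:prelim}

We use the additive model of \cite{FGRT26}, with $n$ agents, $\ell$ actions and $m$ outcomes. Action $a$ costs agent $i$ an amount $c^i_a\geq0$ and leads to outcome $j$ with probability $p^i_{a,j}$, independently of the other agents. Its expected value to the principal is $v^i_a$, and values add up across agents. Each agent has an action of cost zero, and values are normalized so that an agent who is left alone contributes $0$ in expectation. All data are rational and given in binary.

\emph{Contracts and Incentives.}
A contract $t\in\mathbb{R}^m_{\geq0}$ pays $t_j$ on outcome $j$. The contracts that incentivize action $a$ of agent $i$ and never pay more than $u$ form the polytope
\[
P^i_a(u)=\Big\{t\in[0,u]^m:\ \sum_j(p^i_{a,j}-p^i_{a',j})\,t_j\geq c^i_a-c^i_{a'}\ \text{ for all }a'\neq a\Big\}.
\]
Ties favor the principal, so we regard an offer as a contract together with an action that it incentivizes, and the agent takes that action. For a function $g$ of the payment, write $\EX^i_a[g(t)]=\sum_jp^i_{a,j}\,g(t_j)$.

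\emph{The Principal's Problem.}
We scale the budget to $1$. A policy approaches each agent at most once, and may base each offer on everything observed so far. After spending $s$, it may offer $t$ only if $t$ is \emph{affordable}, meaning that $\max_jt_j\leq1-s$. The best expected value of a policy is $OPT$.

An offer is chosen before its outcome is drawn. Hence, inside an expectation, we may count the value of an offer $(i,a,t)$ as $v^i_a$, and we may exchange $\EX^i_a[g(t)]$ for $g$ of the realized payment whenever $g$ is determined by the time of the offer.

\section{General Additive Valuations}
\label{sec:general}

Section~\ref{sec:main} contains the whole proof of the main theorem. Section~\ref{sec:three} adjusts the algorithm to improve the ratio.

\subsection{Our Main Result}
\label{sec:main}

\begin{theorem}
\label{thm:main}
If $\ell=O(1)$ or $m=O(1)$, a policy of expected value at least $\frac{1}{12}OPT$ can be computed in deterministic polynomial time. The policy follows a fixed list with at most one offer per agent, and skips the offers that are not affordable.
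\end{theorem}

Clear denominators, so that the constraints of all polytopes $P^i_a(1)$ have integer entries of absolute value at most $M$. By Cramer's rule, every positive payment at a vertex of one of these polytopes is at least $(mM)^{-m}$. Let $\eta$ be the largest power of $\frac12$ strictly below this bound. The set of \emph{deadlines} $D=\{\frac12,\frac14,\ldots,\eta\}$ has polynomial size. For $d\in D$, define
\[
\phi_d(z)=\min\Big\{\frac zd,\,1\Big\}
\qquad\text{and}\qquad
u_d=\begin{cases}1-d&\text{if }d>\eta,\\ 1&\text{if }d=\eta.\end{cases}
\]
An offer with deadline $d$ will pay at most $u_d$. As we will see, our policy can afford it as long as less than $d$ has been spent. An earlier payment of $z$ uses up a fraction $\phi_d(z)$ of this allowance, so we charge that payment the same fraction of the offer's weight. Algorithm~\ref{alg:greedy} collects these charges in a \emph{price function} $g$, and builds its list from back to front.

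\begin{algorithm}[h]
\caption{Backward greedy}
\label{alg:greedy}
\begin{algorithmic}[1]
\STATE Start with an empty list, $g\equiv0$, and $W_i=0$ for every agent $i$.
\FOR{each $d\in D$, from largest to smallest}
\FOR{each agent $i$ and action $a$ with $P^i_a(u_d)\neq\emptyset$}
\STATE Find a vertex $t$ of $P^i_a(u_d)$ whose price $\EX^i_a[g(t)]$ is at most twice the minimum over $P^i_a(u_d)$.\label{line:price}
\STATE $w\leftarrow v^i_a-\EX^i_a[g(t)]$.\label{line:weight}
\IF{$w>3W_i$}
\STATE Delete the entry of agent $i$ from the list, if there is one.
\STATE Put the offer $(i,a,t)$ at the front of the list, as an entry with deadline $d$ and weight $w$.
\STATE $W_i\leftarrow w$ and $g\leftarrow g+w\,\phi_d$.
\ENDIF
\ENDFOR
\ENDFOR
\end{algorithmic}
\end{algorithm}

The policy goes through the final list from the front and makes every offer that is affordable when it is reached. It is therefore budget feasible. Let $ALG$ be its expected value.

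We write $d_e$ and $w_e>0$ for the deadline and weight of an entry $e$. Note that a deleted entry keeps its term in $g$. From now on $W_i$ denotes the final value of this variable, so $W=\sum_iW_i$ is the total weight of the final list.

\begin{lemma}
\label{lem:upper}
$OPT\leq12W$.
\end{lemma}
\begin{proof}
In this proof $e$ ranges over all entries ever created. Each entry of an agent more than triples the weight of the previous one, so $\sum_ew_e\leq(1+\frac13+\frac19+\cdots)W=\frac32W$.

Let $g_d=\sum_{e:\,d_e\geq d}w_e\phi_{d_e}$. In iteration $(d,i,a)$ the price function is at most $g_d$, and the number $w$ is at most $3W_i$, whether or not an entry is created. Lines~\ref{line:price} and~\ref{line:weight} therefore give
\begin{equation}
\label{eq:cover}
v^i_a\leq3W_i+2\,\EX^i_a[g_d(t)]\qquad\text{for every }t\in P^i_a(u_d).
\end{equation}

Now run any policy. If it approaches agent $i$ after spending $s$, let $d(i)$ be the smallest $d\in D$ with $s\leq2d$, and let $Z_i$ be the payment to $i$. Either $d(i)=\eta$ or $s>d(i)$. In both cases an affordable contract pays at most $u_{d(i)}$, so \eqref{eq:cover} applies to this offer with $d=d(i)$. Summing over the approached agents, the expected value of the policy is at most
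\[
3W+2\,\EX\Big[\sum_ig_{d(i)}(Z_i)\Big]
=3W+2\sum_ew_e\,\EX\Big[\sum_{i:\,d(i)\leq d_e}\phi_{d_e}(Z_i)\Big].
\]
The innermost sum is at most $3$ in every realization. Indeed, its last agent contributes at most $1$, and the agents before it were paid at most $2d_e$ in total, so they contribute at most $2$. Hence $OPT\leq3W+2\cdot\frac32W\cdot3=12W$.
\end{proof}

Next we show that whenever our policy skips an entry, the earlier payments have already been charged its full weight.

\begin{lemma}
\label{lem:lower}
$ALG\geq W$.
\end{lemma}
\begin{proof}
In this proof $e$ and $f$ range over the final list, and $e\prec f$ means that $e$ is closer to the front. Let $X_e$ indicate that the policy makes offer $e$, and let $Z_e$ be the resulting payment, with $Z_e=0$ if $e$ is skipped.

By line~\ref{line:weight}, the value of an offer $e$ equals $w_e$ plus its price at the time it was created. Every $f\succ e$ was created earlier, so the price function at that time was at least $\sum_{f\succ e}w_f\phi_{d_f}$. Thus
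\begin{equation}
\label{eq:charge}
ALG\geq\EX\Big[\sum_e\Big(w_eX_e+\sum_{f\succ e}w_f\,\phi_{d_f}(Z_e)\Big)\Big]
=\sum_fw_f\,\EX\Big[X_f+\sum_{e\prec f}\phi_{d_f}(Z_e)\Big].
\end{equation}
It suffices to show that the last bracket is at least $1$ in every realization. This is clear if $X_f=1$. Otherwise $f$ is not affordable, so the amount $s=\sum_{e\prec f}Z_e$ exceeds $1-u_{d_f}$. If $d_f>\eta$, this says that $s>d_f$. If $d_f=\eta$, it says that $s>0$. In that case all entries before $f$ also have deadline $\eta$, so their contracts are vertices of polytopes $P^i_a(1)$, and $s>0$ forces $s\geq\eta$. Either way $s\geq d_f$, and so $\sum_{e\prec f}\phi_{d_f}(Z_e)\geq\min\{s/d_f,1\}=1$.
\end{proof}

It remains to implement line~\ref{line:price}. This is the only place where the assumption on $\ell$ or $m$ is used.

\begin{lemma}
\label{lem:pricing}
Suppose that $\ell=O(1)$ or $m=O(1)$, and let $g$ be a nonnegative combination of the functions $\phi_d$, $d\in D$. Given a nonempty polytope $P=P^i_a(u)$ with $u>0$, we can find in polynomial time a vertex of $P$ at which $G(t)=\EX^i_a[g(t)]$ is at most $2\min_PG$.
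\end{lemma}
\begin{proof}
Write $p_j=p^i_{a,j}$ and order the outcomes so that $p_1\geq\cdots\geq p_m$. The function $g$ is nondecreasing and concave, with breakpoints in $D$. It is therefore the minimum of $|D|+1$ affine functions, its \emph{pieces}, and the first piece passes through the origin. The \emph{chord} $z\mapsto g(u)z/u$ agrees with $g$ at $0$ and $u$, and in between it lies below $g$ by at most $g(u)$.

We replace $g$ by a piece on the likely outcomes and by the chord on the others. Formally, we try every $h\in[m]$ and every objective $\Lambda(t)=\sum_jp_jL_j(t_j)$ in which
\begin{itemize}
\item $L_1,\ldots,L_h$ are pieces, at most $2\ell$ of which differ from the first piece, and
\item $L_{h+1},\ldots,L_m$ are the chord.
\end{itemize}
There are at most $m\,(m|D|+1)^{\min\{m,2\ell\}}$ such objectives. For each one we find a minimizing vertex of $P$ by linear programming, and we return the one of these vertices with the smallest $G$.

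Since $G$ is concave, it attains its minimum over $P$ at a vertex $t^*$. Let $h\in[m]$ be the largest index such that at most $2\ell$ of $t^*_1,\ldots,t^*_h$ are positive. For $j\leq h$, let $L_j$ be a piece that agrees with $g$ at $t^*_j$, taking the first piece when $t^*_j=0$. The resulting $\Lambda$ is one of our objectives, and the vertex $t$ found for it satisfies
\[
\Lambda(t)\leq\Lambda(t^*)\leq G(t^*).
\]
If $h=m$, then $G(t)\leq\Lambda(t)$ because pieces lie above $g$, and we are done.

Suppose that $h<m$. A vertex of $P$ has $m$ linearly independent tight constraints, and at most $\ell-1$ of them are incentive constraints. So it has fewer than $\ell$ coordinates outside $\{0,u\}$. Applied to $t$, this shows that the chord underestimates $g(t_j)$ for fewer than $\ell$ outcomes $j>h$, whence
\[
G(t)\leq\Lambda(t)+\ell\,p_h\,g(u).
\]
Applied to $t^*$, which has exactly $2\ell$ positive coordinates among the first $h$, it shows that at least $\ell$ of these equal $u$. Thus $\ell\,p_h\,g(u)\leq G(t^*)$, and $G(t)\leq2G(t^*)$.
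\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Lemmas~\ref{lem:upper} and~\ref{lem:lower} give $ALG\geq W\geq\frac1{12}OPT$. The algorithm has at most $n\ell|D|$ iterations, each with one call to Lemma~\ref{lem:pricing}. All numbers have polynomial bit length: the contracts are vertices of polytopes that do not depend on the weights, and given the contracts, line~\ref{line:weight} defines the weights by a triangular linear system of polynomial size with unit diagonal.
\end{proof}

\subsection{Improving the Ratio}
\label{sec:three}

Algorithm~\ref{alg:greedy} deletes entries so that each agent ends up with a single contract. We can do better by keeping them as fallback offers.

\begin{theorem}
\label{thm:three}
Fix $\epsilon>0$. If $\ell=O(1)$ or $m=O(1)$, a policy of expected value at least $\frac{1}{3+\epsilon}OPT$ can be computed in deterministic polynomial time.
\end{theorem}
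\begin{proof}
Let $k=\lceil4/\epsilon\rceil$ and $\rho=1+\frac1k$. We make three changes.
\begin{enumerate}
\item Define $\eta$ and $D$ using powers of $\frac1\rho$ in place of powers of $\frac12$.
\item In the proof of Lemma~\ref{lem:pricing}, replace $2\ell$ by $(k+1)\ell$. When $h<m$, at least $k\ell$ of $t^*_1,\ldots,t^*_h$ now equal $u$. The factor $2$ in the lemma, and in line~\ref{line:price}, thus becomes $\rho$.
\item Never delete an entry, and let $W_i$ be the total weight of the entries of agent $i$ created so far. Set $w=v^i_a-W_i-\EX^i_a[g(t)]$, and create an entry whenever $w>0$. The policy also skips any entry whose agent has already been approached.
\end{enumerate}
The running time is polynomial for the same reasons as before, and now $\sum_ew_e=W$.

For the upper bound, \eqref{eq:cover} becomes $v^i_a\leq W_i+\rho\,\EX^i_a[g_d(t)]$. Take $d(i)$ to be the smallest $d\in D$ with $s\leq\rho d$. Again $d(i)=\eta$ or $s>d(i)$, and the innermost sum in the proof of Lemma~\ref{lem:upper} is now at most $\rho+1$. Therefore
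\[
OPT\leq\big(1+\rho(\rho+1)\big)W\leq\Big(3+\frac4k\Big)W\leq(3+\epsilon)W.
\]

For the lower bound, the value of an offer $e$ now also includes $w_f$ for every entry $f\succ e$ of the same agent. Hence the last expression in \eqref{eq:charge} is still at most $ALG$ when $X_f$ is replaced by the indicator that the agent of $f$ is approached at or before entry $f$. If this indicator is $0$, then $f$ is not affordable when it is reached, and the rest of the proof of Lemma~\ref{lem:lower} applies unchanged. Thus $ALG\geq W$.
\end{proof}

\section*{AI Disclosure}
This paper, including its proofs, was written by Anthropic's Claude.

\begin{thebibliography}{9}

\bibitem{BBFNS01}
Bar-Noy, A., Bar-Yehuda, R., Freund, A., Naor, J., Schieber, B.:
A unified approach to approximating resource allocation and scheduling.
Journal of the ACM \textbf{48}(5), 1069--1090 (2001)

\bibitem{BD00}
Berman, P., DasGupta, B.:
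Multi-phase algorithms for throughput maximization for real-time scheduling.
Journal of Combinatorial Optimization \textbf{4}(3), 307--323 (2000)

\bibitem{DGV08}
Dean, B.C., Goemans, M.X., Vondr\'ak, J.:
Approximating the stochastic knapsack problem: The benefit of adaptivity.
Mathematics of Operations Research \textbf{33}(4), 945--964 (2008)

\bibitem{FKMSZ05}
Feigenbaum, J., Kannan, S., McGregor, A., Suri, S., Zhang, J.:
On graph problems in a semi-streaming model.
Theoretical Computer Science \textbf{348}(2--3), 207--216 (2005)

\bibitem{FGRT26}
Feldman, M., Gkatzelis, V., Rosner, S., Talgam-Cohen, I.:
Sequential contract design for budgeted crowdsourcing.
arXiv:2611.25988 (2026)

\bibitem{FC84}
Frieze, A.M., Clarke, M.R.B.:
Approximation algorithms for the $m$-dimensional 0--1 knapsack problem: Worst-case and probabilistic analyses.
European Journal of Operational Research \textbf{15}(1), 100--109 (1984)

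\bibitem{GKMR11}
Gupta, A., Krishnaswamy, R., Molinaro, M., Ravi, R.:
Approximation algorithms for correlated knapsacks and non-martingale bandits.
In: FOCS, pp. 827--836 (2011). arXiv:1102.3749

\bibitem{Ma18}
Ma, W.:
Improvements and generalizations of stochastic knapsack and Markovian bandits approximation algorithms.
Mathematics of Operations Research \textbf{43}(3), 789--812 (2018). arXiv:1306.1149

\bibitem{Schrijver86}
Schrijver, A.:
Theory of Linear and Integer Programming.
Wiley (1986)

\end{thebibliography}

\end{document}
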